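\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}

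\title{Space curves that do not degenerate to unions of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct smooth curves in $\PP^3$ whose component of the Hilbert scheme contains no reduced union of lines, whatever singularities are allowed. This extends Hartshorne's solution of Zeuthen's problem beyond stick figures. More strongly, for almost every divisor class on a smooth cubic surface, all reduced flat limits of the corresponding curves lie again on smooth cubic surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth curve of bidegree $(a,b)$ on a smooth quadric in the complex projective space $\PP^3$. Inside its linear system, $C$ specializes to a union
\begin{align*}
    \ell_1 \cup \dots \cup \ell_a \cup \ell_1' \cup \dots \cup \ell_b'
\end{align*}
of distinct lines from the two rulings. Degenerations of this kind turn questions about a curve into questions about a configuration of lines. \emph{Zeuthen's problem}, a prize question of the Royal Danish Academy from 1901, asks whether every family of smooth space curves has a limit made of lines. In the customary reading, the limit has to be a \emph{stick figure}, which means that the lines meet only two at a time. Such limits exist for large classes of curves, for example for the arithmetically Buchsbaum ones (see \cite{MN}). Hartshorne \cite{Har97} proved that they do not exist in general.

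A reduced union of lines can be much more singular than a stick figure, since any number of its lines may pass through one point. To our knowledge it has remained open whether this extra freedom is enough to reach every family. We show that it is not.

\vskip 10pt
\noindent
\textbf{Theorem} (Corollary~\ref{cor:zeuthen}). For $d = 57$ and for every $d \geq 59$ there is a smooth connected curve $C \subseteq \PP^3$ of degree $d$ such that no irreducible component of the Hilbert scheme through $C$ contains a reduced union of lines. For $d = 57$ one can take a curve of genus $358$.
\vskip 10pt

Reducedness is the only condition imposed on the limit, and it cannot be dropped. A smooth curve of degree $d$ always degenerates to $d$ concurrent lines, possibly with an embedded point at the vertex. By Hartshorne, Lella and Schlesinger \cite{HLS}, it also degenerates to a multiple line without embedded points.

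As in \cite{Har97}, our examples lie on smooth cubic surfaces. Hartshorne studies in detail what happens to such curves when the cubic breaks into a quadric and a plane, or into three planes. He also finds curves on quadrics which must acquire embedded points when the quadric becomes a cone or a pair of planes (\cite[\S 2]{Har97}, see also \cite[\S 4]{Har01}). In the opposite direction, Brevik \cite{Bre} showed that every curve on a normal rational cubic is a limit of curves on smooth cubics. Our proof does not analyse configurations of lines. It addresses the following question instead.

\vskip 10pt
\noindent
\textbf{Question}. For which divisor classes on a smooth cubic surface can the surface become singular while the limit of the curve stays reduced?
\vskip 10pt

It turns out that such classes are rare. Recall that a \emph{root} on a smooth cubic surface is a divisor class of degree $0$ and self-intersection $-2$.

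\vskip 10pt
\noindent
\textbf{Theorem} (Theorem~\ref{thm:main}). Let $C$ be a smooth curve of degree $d$ and genus $g$ on a smooth cubic surface. Suppose that $C \cdot \ell \geq 3$ for all $27$ lines $\ell$, that $|C \cdot v| \geq 2$ for all $72$ roots $v$, and that $6g \leq d(d-9)$. Then $C$ lies on a unique irreducible component of the Hilbert scheme, and every reduced curve in this component lies on a smooth cubic surface.
\vskip 10pt

Thus a reduced limit of $C$ contains at most $27$ lines. The hypotheses hold for a proportion $1 - O(1/N)$ of the nef classes of degree at most $N$ (Corollary~\ref{cor:density}).

Sections~\ref{sec:classes} and \ref{sec:mild} set up the families. The bound on the genus is used there to exclude the most degenerate cubics. The main argument, in Sections~\ref{sec:cycles} and \ref{sec:parameters}, rests on the fact that the singular cubics form a hypersurface. If there is one limit on a singular cubic, then there is a whole divisor of such limits. Their ideal sheaves, together with the surfaces, must then depend on $18$ parameters. On a non-normal cubic this forces the ideal sheaf to be non-free at three or more points of one double curve. Two of these points are joined by a vanishing cycle, and this is a root orthogonal to $C$. On a normal cubic it forces an ordinary double point, whose vanishing cycle meets $C$ with intersection number $0$ or $\pm 1$. Both cases contradict the hypothesis. The last section draws the consequences for Zeuthen's problem.

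\section{Divisor classes on smooth cubic surfaces}
\label{sec:classes}

We work over $\CC$. We write $\Hilb_{d,g}$ for the Hilbert scheme of subschemes of $\PP^3$ with Hilbert polynomial $dm + 1 - g$. The genus of a curve is always its arithmetic genus. A \textbf{CM curve} is a one-dimensional subscheme without isolated or embedded points. A \textbf{cubic} is an effective divisor of degree three in $\PP^3$, that is, a point of $\PP^{19}$. A list of notations follows the appendix.

We use the standard facts about smooth cubics from \cite[V.4]{Har77} and \cite[Chapters 8 and 9]{Dol}. If $S$ is a smooth cubic, then $\Pic S = H^2(S,\ZZ)$ has an orthogonal basis $L, E_1, \dots, E_6$ with $L^2 = 1$ and $E_i^2 = -1$. The hyperplane class is $H = -K_S = 3L - \sum E_i$. The roots form a root system of type $\texttt{E}_6$ with simple roots
\begin{align*}
    E_1 - E_2, \ \dots, \ E_5 - E_6, \quad L - E_1 - E_2 - E_3.
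\end{align*}
Its Weyl group $W$ is the group of all isometries of $\Pic S$ fixing $H$. It is also the monodromy group of the family of smooth cubics \cite{Harris}. We call the $W$-orbit of a class its \textbf{type}. Types of classes on different smooth cubics can be compared. A class is nef if and only if it is non-negative on the $27$ lines, and it is very ample if it is positive on them. The degree and the genus of a class $D$ are
\begin{align}
    \label{eq:d_g}
    d = D \cdot H \quad \text{and} \quad g = 1 + \tfrac12 (D^2 - d).
\end{align}

\begin{definition}
    A class $D$ is \textbf{admissible} if it has the following properties:
    \begin{enumerate}[label=(A\arabic*)]
        \item \label{A1} $D \cdot \ell \geq 3$ for every line $\ell$;
        \item \label{A2} $|D \cdot v| \geq 2$ for every root $v$;
        \item \label{A3} $6g \leq d(d-9)$, or equivalently $d^2 - 3D^2 \geq 6d + 6$.
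    \end{enumerate}
\end{definition}

These conditions depend only on the type. Every type contains a class
\begin{align}
    \label{eq:dominant}
    D = aL - \sum_{i=1}^6 b_i E_i \quad \text{with} \quad b_1 \geq \dots \geq b_6, \quad a \geq b_1 + b_2 + b_3,
\end{align}
namely the one which is non-negative on the simple roots.

\begin{lemma}
    \label{lem:coordinates}
    For a class as in \eqref{eq:dominant}, condition \ref{A1} is equivalent to $b_6 \geq 3$, and \ref{A2} is equivalent to
    \begin{align*}
        b_i - b_{i+1} \geq 2 \quad (1 \leq i \leq 5) \qquad \text{and} \qquad a - b_1 - b_2 - b_3 \geq 2.
    \end{align*}
    If both conditions hold, then $d \geq 57$ and $D - 3H$ is nef and big.
\end{lemma}
\begin{proof}
    The values of $D$ on the lines are $b_i$, $a - b_i - b_j$ and $2a - \sum_{i \neq j} b_i$. By \eqref{eq:dominant} the smallest of them is $b_6$. Every root is, up to sign, a sum of simple roots. This proves the two equivalences. If both conditions hold, then $b_1 + b_2 + b_3 \geq 13 + 11 + 9$, and so
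    \begin{align*}
        d = 3a - \sum_{i=1}^6 b_i \geq 6 + (b_1 + b_2 + b_3) + \sum_{i=1}^3 (b_i - b_{i+3}) \geq 6 + 33 + 18.
    \end{align*}
    Moreover, $D - 3H - 2L$ is again of the form \eqref{eq:dominant}, with last coefficient $b_6 - 3 \geq 0$. It is therefore nef, and $D - 3H$ is nef and big.
\end{proof}

\begin{example}
    \label{ex:57}
    The class
    \begin{align*}
        D_0 = 35L - 13E_1 - 11E_2 - 9E_3 - 7E_4 - 5E_5 - 3E_6
    \end{align*}
    has $d = 57$, $D_0^2 = 771$ and $g = 358$. It is admissible, because $6 \cdot 358 \leq 57 \cdot 48$. More generally, for $j \geq 0$ we have the following values.
    \begin{center}
        \renewcommand{\arraystretch}{1.2}
        \begin{tabular}{cccc}
            $D$ & $d$ & $d^2 - 3D^2$ & $6d + 6$ \\ \hline
            $D_0 + j(L - E_1)$ & $57 + 2j$ & $936 + 96j + 4j^2$ & $348 + 12j$ \\
            $D_0 + L + j(L - E_1)$ & $60 + 2j$ & $1074 + 102j + 4j^2$ & $366 + 12j$
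        \end{tabular}
    \end{center}
    All these classes satisfy \ref{A1} and \ref{A2} by Lemma~\ref{lem:coordinates}. So admissible classes exist in degree $57$ and in every degree $d \geq 59$.
\end{example}

Let $D \neq 0$ be a nef class. We denote by $\cF \subseteq \Hilb_{d,g} \times \PP^{19}$ the projective scheme of all pairs $(C,S)$ with $C \subseteq S$. It is defined over $\QQ$. The ideal sheaves $I_{C/S} \subseteq \cO_S$ form a flat family over $\cF$. We set
\begin{align*}
    U_D = \{ (C,S) \in \cF \mid \text{$S$ is smooth and $C$ is a divisor of type $D$ on $S$} \},
\end{align*}
and we write $\cH_D$ for the closure of $U_D$ in $\cF$, with its reduced structure.

\begin{lemma}
    \label{lem:H_D}
    The variety $\cH_D$ is irreducible of dimension $18 + \chi(D)$, where $\chi(D) = \chi(\cO_S(D)) = d + g$. A point $(C,S) \in \cH_D$ lies in $U_D$ if and only if $S$ is smooth.
\end{lemma}
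\begin{proof}
    Let $B \subseteq \PP^{19}$ be the set of smooth cubics. The pairs consisting of a smooth cubic and a class of type $D$ on it form a finite \'etale cover of $B$. This cover is connected, since the monodromy group is $W$. By Kodaira vanishing, a nef class has no higher cohomology. Hence $U_D$ is a bundle of projective spaces of dimension $\chi(D) - 1$ over this cover. In particular, $U_D$ is proper over $B$, so it is closed in the preimage of $B$ in $\cF$.
\end{proof}

We will often use the following observation. If $C$ is a CM curve on a cubic $S$, then the exact sequence $0 \to I_{C/S} \to \cO_S \to \cO_C \to 0$ shows that
\begin{align}
    \label{eq:depth}
    \text{$I_{C/S}$ has depth $2$ at every closed point of $S$.}
\end{align}

\section{Mild cubic surfaces}
\label{sec:mild}

\begin{definition}
    A cubic is \textbf{mild} if some plane meets it in a reduced curve with at most two singular points, all of them nodes.
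\end{definition}

This is an open condition on the cubic and on the plane. In particular, a general plane section of a mild cubic has the stated property.

\begin{lemma}
    \label{lem:classification}
    Let $S$ be a cubic.
    \begin{enumerate}[label=(\alph*)]
        \item If $S$ is mild, then it is reduced and of one of the following kinds:
        \begin{enumerate}[label=(M\arabic*),ref=(M\arabic*)]
            \item \label{M1} $S$ is normal;
            \item \label{M2} $S$ is irreducible and its only singular curve is a line;
            \item \label{M3} $S$ is the union of a plane and an irreducible quadric, which meet in a smooth conic;
            \item \label{M4} $S$ is the union of a plane and an irreducible quadric, which meet in two distinct lines.
        \end{enumerate}
        The cubics of the last three kinds lie in subvarieties of $\PP^{19}$, defined over $\QQ$, of dimension $13$, $12$ and $11$ respectively.
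        \item If $S$ is not mild, then every irreducible component of $S_{\mathrm{red}}$ is a plane, a quadric cone, or a cone over a cuspidal plane cubic.
    \end{enumerate}
\end{lemma}
\begin{proof}
    If $S$ is non-reduced or has three components, then it is not mild and its components are planes.

    Suppose that $S$ is the union of a plane $\Pi$ and an irreducible quadric $Q$. Then $S$ is mild if and only if the conic $\Pi \cap Q$ is reduced. If this conic is a double line, then $Q$ is a cone.

    Suppose that $S$ is integral but not normal. A general plane section is then an irreducible singular cubic curve. Such a curve has exactly one singular point. Hence the only singular curve of $S$ is a line, say $x = y = 0$, and $S$ has an equation
    \begin{align*}
        z\, q_1(x,y) + w\, q_2(x,y) + c(x,y) = 0.
    \end{align*}
    If $S$ is not mild, its general plane section is cuspidal. Then every linear combination of $q_1$ and $q_2$ is a square. This forces $q_1$ and $q_2$ to be linearly dependent, so $S$ is a cone over its general plane section.

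    Normal cubics are mild, so this covers all cases. The three dimensions are $4 + 9$, $3 + 9$ and $3 + 8$.
\end{proof}

Let $S$ be mild. A \textbf{double curve} of $S$ is a one-dimensional irreducible component $\Lambda$ of the singular locus. It is a line or a smooth conic. A local equation of $S$ lies in the square of the ideal of $\Lambda$, so it induces a quadratic form on the normal spaces of $\Lambda$. Let $\Lambda^\circ \subseteq \Lambda$ be the open set where this form is non-degenerate. It is not empty, because a general plane section is nodal. Along $\Lambda^\circ$ the surface has two smooth branches which cross transversally.

The cubics which are not mild are handled by the following estimate. It is the only reason for condition \ref{A3}.

\begin{proposition}
    \label{prop:genus}
    Let $C$ be a reduced connected curve of degree $d$ and genus $g$ on a cubic $S$ which is not mild. Then $6g \geq d(d-9) + 6$.
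\end{proposition}
\begin{proof}
    Assign each irreducible component of $C$ to one component of $S_{\mathrm{red}}$ containing it. This gives a decomposition $C = C_1 \cup \dots \cup C_m$ into non-empty reduced curves without common components. Here $C_i$ has degree $n_i$ and lies on a component of degree $s_i$, with $\sum s_i \leq 3$.

    The cokernel of $\cO_C \to \bigoplus \cO_{C_i}$ has finite length. This length is at least $m - 1$, since $h^0(\cO_C) = 1$. Therefore $g \geq \sum g(C_i)$. By Lemma~\ref{lem:classification} we can apply Lemma~\ref{lem:cones} to each $C_i$. With the Cauchy--Schwarz inequality we obtain
    \[
        g \geq \sum_{i=1}^m \Big( \frac{n_i^2}{2s_i} - \frac{3n_i}{2} + 1 \Big) \geq \frac{d^2}{6} - \frac{3d}{2} + 1. \qedhere
    \]
\end{proof}

\section{Limits of divisors: Vanishing cycles}
\label{sec:cycles}

In this section we fix a nef class $D \neq 0$ and a point $(C_0,S_0) \in \cH_D$ such that $C_0$ is a CM curve and $S_0$ is mild. We write $I_0 = I_{C_0/S_0}$.

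\begin{proposition}
    \label{prop:roots}
    $ $
    \begin{enumerate}[label=(\alph*)]
        \item \label{itm:node} If $S_0$ has an ordinary double point $P$, then $|D \cdot v| \leq 1$ for some root $v$.
        \item \label{itm:three} Let $\Lambda$ be a double curve of $S_0$. If $I_0$ is free at the generic point of $\Lambda$, but not at three distinct points $P_1, P_2, P_3 \in \Lambda^\circ$, then $D \cdot v = 0$ for some root $v$.
    \end{enumerate}
\end{proposition}

We treat the two cases together. Choose a holomorphic map from a disc $\Delta$ to $\cH_D$ which sends $0$ to $(C_0,S_0)$ and all other points into $U_D$. It gives flat families $\cC \subseteq \cS \subseteq \PP^3 \times \Delta$ with fibres $C_t \subseteq S_t$. We are free to shrink $\Delta$ and to make base changes $t \mapsto t^m$.

We choose coordinates $(x,y,z)$ on an open subset of an affine chart of $\PP^3$, and a closed topological disc $K$ in the $z$-line, as follows.
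\begin{itemize}
    \item In case \ref{itm:node} we take local coordinates at $P$ in which $S_0$ has the equation $xy = z^2$. We let $K$ be a small disc around $0$.
    \item In case \ref{itm:three} we take an affine chart containing $P_1, P_2, P_3$ in which $\Lambda$ is the line $x = y = 0$ or the parabola $x = y - z^2 = 0$. For the parabola we replace $y$ by $y - z^2$. So $\Lambda$ becomes the $z$-axis. We let $K \subseteq \Lambda^\circ$ be a disc with the three points in its interior.
\end{itemize}

\begin{lemma}
    \label{lem:normal_form}
    After a base change and a slight enlargement of $K$, there are holomorphic coordinates $(X,Y,z,t)$ on a neighbourhood of $\{(0,0)\} \times K \times \{0\}$ in $\PP^3 \times \Delta$ with the following properties. The functions $X$ and $Y$ vanish on this compact set, and $\cS$ has the equation
    \begin{align}
        \label{eq:normal_form}
        XY = \varphi(z,t), \qquad \varphi = t^n \prod_{i=1}^r \big( z - z_i(t) \big).
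    \end{align}
    The functions $z_i$ are holomorphic, the points $z_i(0)$ lie in the interior of $K$, and the $z_i(t)$ are pairwise distinct for $t \neq 0$. In case \ref{itm:node} we have $n = 0$, $r = 2$ and $z_1(0) = z_2(0) = 0$. In case \ref{itm:three} we have $n \geq 1$.
\end{lemma}
\begin{proof}
    Let $f(x,y,z,t)$ be the equation of $\cS$. On the given compact set the derivatives $f_x$ and $f_y$ vanish, and the Hessian with respect to $(x,y)$ is non-degenerate. By the implicit function theorem we can solve $f_x = f_y = 0$ for $(x,y)$ in terms of $(z,t)$. After translating $(x,y)$ by this solution, we get
    \begin{align*}
        f = -\varphi(z,t) + c_0 x^2 + c_1 xy + c_2 y^2
    \end{align*}
    on the product of a ball, a simply connected neighbourhood of $K$, and a disc. The $c_i$ are holomorphic functions and $c_1^2 - 4c_0c_2$ has no zeros. This product is a contractible Stein manifold, so its double covers and its holomorphic line bundles are trivial. Hence the binary form factors as $XY$, where $X$ and $Y$ are everywhere independent linear forms in $x, y$ with holomorphic coefficients. Then $(X,Y,z,t)$ are coordinates near the compact set.

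    Since $S_t$ is smooth for $t \neq 0$, the function $\varphi(\cdot,t)$ has only simple zeros for these $t$. Write $\varphi = t^n \psi$ with $\psi(\cdot,0) \not\equiv 0$, and enlarge $K$ so that $\psi(\cdot,0)$ has no zero on $\partial K$. By the Weierstrass preparation theorem and Puiseux's theorem, $\psi$ is a unit times a product of factors $z - z_i(t)$ after a base change. We absorb the unit into $Y$. The last assertions hold because, before this step, $\varphi(z,0) = z^2$ in case \ref{itm:node} and $\varphi(z,0) = 0$ in case \ref{itm:three}.
\end{proof}

Let $M \subseteq \cS$ be the open subset described by \eqref{eq:normal_form}. It is a hypersurface which is smooth outside $X = Y = t = 0$, so it is normal. Let $Z$ be the intersection of $M$ with $\{(0,0)\} \times K \times \{0\}$. This is the point $P$ in case \ref{itm:node} and a copy of $K$ in case \ref{itm:three}. On $M$ we have the Weil divisors
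\begin{align*}
    R_i = \{ X = 0,\ z = z_i(t) \} \quad (1 \leq i \leq r) \qquad \text{and} \qquad R_0 = \{ X = t = 0 \},
\end{align*}
where $R_0$ is only used if $n \geq 1$. They satisfy
\begin{align}
    \label{eq:div_X}
    \operatorname{div} X = nR_0 + R_1 + \dots + R_r.
\end{align}

We compare $\cC$ with these divisors by means of the following consequence of Kn\"orrer periodicity.

\begin{theorem}[{\cite[Theorem 3.1]{Kno}, see also \cite[Chapter 8]{LW}}]
    \label{thm:knoerrer}
    Let $\varphi \in \CC[[z,t]]$ be a non-zero non-unit. Every maximal Cohen--Macaulay module over $\CC[[X,Y,z,t]]/(XY - \varphi)$ is the direct sum of a free module and the cokernel of a matrix
    \begin{align*}
        \begin{pmatrix} X \cdot \mathrm{id} & \beta \\ \gamma & Y \cdot \mathrm{id} \end{pmatrix},
    \end{align*}
    where $\beta$ and $\gamma$ are $m \times m$ matrices over $\CC[[z,t]]$ with $\beta\gamma = \gamma\beta = \varphi \cdot \mathrm{id}$, for some $m \geq 0$.
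\end{theorem}

This cokernel has rank $m$. So a maximal Cohen--Macaulay module of rank one is isomorphic to an ideal $(X,\beta)$, where $\beta \in \CC[[z,t]]$ divides $\varphi$. The free module corresponds to $\beta = 1$.

\begin{lemma}
    \label{lem:coefficients}
    There are integers $e_1, \dots, e_r \in \{-1,0,1\}$ such that $\cC - \sum e_i R_i$ is a Cartier divisor on a neighbourhood of $Z$ in $M$. In case \ref{itm:node} they lie in $\{0,1\}$. In case \ref{itm:three} at least three of them are non-zero.
\end{lemma}
\begin{proof}
    Let $\cI$ be the ideal sheaf of $\cC$ in $\cS$. By flatness we have $\cI/t\cI = I_0$. It follows from \eqref{eq:depth} that $\cI$ is maximal Cohen--Macaulay of rank one along $S_0$. In particular it is reflexive, so $\cC$ is a Weil divisor on $M$. By Nakayama's lemma, $\cI$ is free at a point of $S_0$ if and only if $I_0$ is.

    Fix a point $p = (0,0,z_0,0) \in Z$ and put $J_p = \{ i \mid z_i(0) = z_0 \}$. Up to units, the irreducible factors of $\varphi$ in $\CC[[z - z_0,t]]$ are the functions $z - z_i(t)$ with $i \in J_p$, and $t$ if $n \geq 1$. Finitely generated modules over a noetherian local ring are isomorphic as soon as their completions are. Theorem~\ref{thm:knoerrer} therefore gives
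    \begin{align*}
        \cI_p \cong (X,\beta), \qquad \beta = t^a \prod_{i \in J} \big( z - z_i(t) \big),
    \end{align*}
    with $J \subseteq J_p$ and $0 \leq a \leq n$. In other words, $\cC$ is linearly equivalent near $p$ to $aR_0 + \sum_{i \in J} R_i$.

    We claim that $a = 0$ or $a = n$. This is clear in case \ref{itm:node}. In case \ref{itm:three}, take a general point of $\Lambda$ near $p$. There $\cI$ is free and isomorphic to $(X,t^a)$, and $\varphi$ is a unit times $t^n$. If $0 < a < n$, then $X \notin (t^a)$ and $t^a \notin (X)$, so this ideal is not principal. The claim follows.

    If $a = 0$, we put $e_i = 1$ for $i \in J$ and $e_i = 0$ for $i \in J_p \setminus J$. If $a = n > 0$, we put $e_i = 0$ for $i \in J$ and $e_i = -1$ for $i \in J_p \setminus J$. By \eqref{eq:div_X}, the divisor $\cC - \sum_{i \in J_p} e_i R_i$ is Cartier at $p$ in both cases. Each index $i$ belongs to exactly one set $J_p$, and $R_i$ meets $Z$ only in this point $p$. So we have defined $e_1, \dots, e_r$ with the required property.

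    Finally, if $I_0$ is not free at $p$, then $\cC$ is not Cartier at $p$. Hence $e_i \neq 0$ for some $i \in J_p$. In case \ref{itm:three} this applies to $P_1$, $P_2$ and $P_3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:roots}]
    The set $Z$ is compact and contractible. So the line bundle of $\cC - \sum e_i R_i$ has a nowhere vanishing continuous section on $Z$, and hence on a neighbourhood $M'$ of $Z$ in $M$.

    Fix indices $i \neq j$ and a small $t \neq 0$. Choose a smooth embedded arc $\Gamma \subseteq K$ from $z_i(t)$ to $z_j(t)$ which avoids the other points $z_l(t)$. In case \ref{itm:node} we take the straight segment. We use the standard vanishing sphere over this arc (compare \cite[Section 6]{KS}):
    \begin{align*}
        \Sigma = \{ (X,Y,z,t) \mid z \in \Gamma,\ XY = \varphi(z,t),\ |X| = |Y| \} \subseteq S_t.
    \end{align*}
    It lies in $M'$ when $t$ is small. In case \ref{itm:node} this is because $\Gamma$ shrinks to a point. In case \ref{itm:three} it is because $|X|^2 = |\varphi| = O(|t|)$ uniformly on $K$.

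    The set $\Sigma$ is a smoothly embedded two-sphere. It is fibred in circles over the interior of $\Gamma$, and it has a pole with $X = Y = 0$ over each endpoint. At a pole, $(X,Y)$ are local coordinates on $S_t$, and the tangent plane of $\Sigma$ has the form $Y = u\overline X$ with $|u| = 1$. At any other point, the tangent plane is spanned by the direction of the circle, on which $dz$ vanishes, and by a vector on which $dz$ does not vanish. So no tangent plane of $\Sigma$ is a complex line. The normal bundle of $\Sigma$ is therefore its tangent bundle with the opposite orientation, and $\Sigma^2 = -2$. We also have $H \cdot \Sigma = 0$, since $\Sigma$ lies in an affine chart. Thus $\Sigma$, with either orientation, represents a root $v \in H^2(S_t,\ZZ) = \Pic S_t$.

    The curves $R_i \cap S_t$ and $R_j \cap S_t$ each meet $\Sigma$ transversally in one pole. The other curves $R_l \cap S_t$ do not meet $\Sigma$. The sum of all these curves is a principal divisor by \eqref{eq:div_X}, so the two intersection points have opposite signs. Since the line bundle of $\cC - \sum e_l R_l$ is topologically trivial on $\Sigma$, we conclude that
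    \begin{align*}
        C_t \cdot v = \pm (e_i - e_j).
    \end{align*}
    Now apply Lemma~\ref{lem:coefficients}. In case \ref{itm:node} this number has absolute value at most one. In case \ref{itm:three} three of the $e_l$ lie in $\{-1,1\}$, so we can choose $i \neq j$ with $e_i = e_j$. As $C_t$ is of type $D$, the proposition follows.
\end{proof}

\section{Limits of divisors: Counting parameters}
\label{sec:parameters}

We count parameters by means of fields of definition. Let $S$ be a cubic and $I$ a coherent sheaf on $S$. We say that $(S,I)$ \textbf{depends on at most $m$ parameters} if there is an algebraically closed subfield $k \subseteq \CC$ of transcendence degree at most $m$ over $\QQ$, such that the subscheme $S \subseteq \PP^3$ is defined over $k$ and $I$ is isomorphic to the base change of a sheaf defined over $k$.

In the next proof a sheaf is described by its pull-back to the normalization and a gluing datum. This description is familiar from the theory of generalized divisors \cite{Har94}.

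\begin{proposition}
    \label{prop:parameters}
    Let $S$ be a singular mild cubic without ordinary double points, and let $I$ be the ideal sheaf of a CM curve on $S$. Suppose that for every double curve $\Lambda$ at whose generic point $I$ is free, there are at most two points of $\Lambda^\circ$ at which $I$ is not free. Then $(S,I)$ depends on at most $17$ parameters.
\end{proposition}
\begin{proof}
    Let $k_0$ be the algebraic closure of the field of definition of the point $S \in \PP^{19}$. Every Weil divisor class on the base change to $\CC$ of a normal projective rational surface over $k_0$ is defined over $k_0$. Indeed, the Picard group of a resolution does not change under the field extension.

    \emph{The normal case.} Here $I$ is reflexive by \eqref{eq:depth}, so it is determined by a Weil divisor class. The singular cubics form an irreducible hypersurface in $\PP^{19}$, whose general member has an ordinary double point. Hence $k_0$ has transcendence degree at most $17$. If $S$ has a point of multiplicity two, then projection from this point shows that $S$ is rational, so $I$ is defined over $k_0$. Otherwise $S$ is a cone over a smooth plane cubic $E$. These cones form a family of dimension $12$, and the class group of $S$ is $\Pic E$. A class in $\Pic E$ is given by an integer and a point of $E$. So in this case $13$ parameters suffice.

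    \emph{The non-normal case.} Let $\nu \colon \widetilde S \to S$ be the normalization. Its components are rational surfaces. In case \ref{M2} this follows by projection from a general point of the double line. Let $\cL$ be the reflexive hull of the ideal $I\cO_{\widetilde S}$. We fix a model of $\cL$ over $k_0$ and regard $I$ as a subsheaf of $\nu_*\cL$. The two sheaves agree at all points of codimension at most one, except possibly at the generic points of the double curves.

    Let $\eta$ be the generic point of a double curve $\Lambda$. The curve $\widetilde\Lambda = \nu^{-1}(\Lambda^\circ)$ is an \'etale double cover of $\Lambda^\circ$, possibly disconnected. Let $\sigma$ be its involution. The ring $A = \cO_{S,\eta}$ is a node. So its maximal ideal $\mathfrak m$ is also the radical of the normalization $\widetilde A$, and $\widetilde A/\mathfrak m$ is the ring of rational functions on $\widetilde\Lambda$. The module $I_\eta$ generates the free rank one $\widetilde A$-module $\cL_\eta = (\nu_*\cL)_\eta$. It therefore contains $\mathfrak m I_\eta = \mathfrak m \cL_\eta$. Thus $I_\eta$ is the preimage of a subspace of the two-dimensional $\CC(\Lambda)$-vector space $\cL_\eta/\mathfrak m\cL_\eta$, and this subspace generates $\cL_\eta/\mathfrak m\cL_\eta$ over $\widetilde A/\mathfrak m$. There are two possibilities.
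    \begin{itemize}
        \item $I_\eta = \cL_\eta$. Then no further datum is needed to describe $I_\eta$.
        \item The subspace is spanned by a rational section $s$ of $\cL|_{\widetilde\Lambda}$ which is non-zero on every component. Then $I_\eta$ is free. It consists of those $u \in \cL_\eta$ whose restriction $\bar u$ to $\widetilde\Lambda$ satisfies
        \begin{align}
            \label{eq:gluing}
            \bar u = \rho \cdot \sigma^* \bar u, \qquad \text{where } \rho = s/\sigma^* s.
        \end{align}
    \end{itemize}

    We claim that in the second case $\rho$ is defined after adjoining three parameters to $k_0$ and taking the algebraic closure. Note that $\rho$ is a rational section of the line bundle $\cL \otimes \sigma^*\cL^{-1}$ on $\widetilde\Lambda$, and that it does not depend on the choice of $s$. Extend this line bundle, over $k_0$, to the smooth completion of $\widetilde\Lambda$. If $I$ is free at $p \in \Lambda^\circ$, then a generator of $I_p$ generates $\cL$ at both points over $p$. So $\rho$ has neither a zero nor a pole at these points. The divisor of $\rho$ is therefore supported on the points at infinity, which are defined over $k_0$, and on the preimages of at most two points of $\Lambda^\circ$. These points account for two parameters. The divisor determines $\rho$ up to one constant on each component of $\widetilde\Lambda$. If there are two components, then $\rho \cdot \sigma^*\rho = 1$ shows that the restriction to one determines the restriction to the other. So one more parameter suffices, and the claim follows.

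    Let $I' \subseteq \nu_*\cL$ be the subsheaf cut out by the conditions \eqref{eq:gluing}, for all double curves of the second kind. It contains $I$, and $I'/I$ has finite length. By \eqref{eq:depth} the extension $0 \to I \to I' \to I'/I \to 0$ splits. As $I'$ is torsion-free, we get $I = I'$. Hence $I$ is defined over every algebraically closed extension of $k_0$ over which the sections $\rho$ are defined. By Lemma~\ref{lem:classification}, the number of parameters in the cases \ref{M2}, \ref{M3} and \ref{M4} is at most
    \[
        13 + 3 = 16, \qquad 12 + 3 = 15 \qquad \text{and} \qquad 11 + 2 \cdot 3 = 17. \qedhere
    \]
\end{proof}

To pass from sheaves to curves, we have to bound the dimension of the space of embeddings $I \to \cO_S$. This dimension can jump on special fibres. We remove the jump by adding a hypersurface section of large degree.

\begin{lemma}
    \label{lem:twist}
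    Let $D \neq 0$ be nef and let $(C_0,S_0) \in \cH_D$, where $C_0$ is a CM curve. For $N \gg 0$ and $D' = D + NH$ there is a point $(C_0',S_0) \in \cH_{D'}$ such that $C_0'$ is a CM curve and
    \begin{align*}
        \dim \Hom(I_{C/S}, \cO_S) \leq \chi(D')
    \end{align*}
    for all $(C,S)$ in a Zariski neighbourhood of $(C_0',S_0)$ in $\cH_{D'}$.
\end{lemma}
\begin{proof}
    Put $I_0 = I_{C_0/S_0}$. By \eqref{eq:depth}, the groups $H^0(I_0(-N-1))$ and $H^1(I_0(-N-1))$ vanish for $N \gg 0$ (see the proof of \cite[III.7.6]{Har77}). Choose a form $F$ of degree $N$ which vanishes on no component of $S_0$. Consider the open subset of $\cF$ on which $F$ vanishes on no component of $S$. For $(C,S)$ in this subset, let $C' \subseteq S$ be defined by the ideal $F \cdot I_{C/S}(-N)$. The exact sequence
    \begin{align*}
        0 \to \cO_C(-N) \to \cO_{C'} \to \cO_S/(F) \to 0
    \end{align*}
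    shows that the schemes $C'$ form a flat family, and that $C_0'$ is a CM curve. The morphism $(C,S) \mapsto (C',S)$ sends points of $U_D$ to $U_{D'}$. Hence $(C_0',S_0) \in \cH_{D'}$.

    The dualizing sheaf of any cubic is $\cO_S(-1)$. By Serre duality,
    \begin{align*}
        \dim \Hom(I_{C/S},\cO_S) = h^2(I_{C/S}(-1)),
    \end{align*}
    and this function is upper semicontinuous on $\cH_{D'}$. By the choice of $N$, its value at $(C_0',S_0)$ is the Euler characteristic of $I_{C_0'/S_0}(-1) \cong I_0(-N-1)$. The Euler characteristic is constant on $\cH_{D'}$. At a point of $U_{D'}$ it equals $\chi(K_S - D') = \chi(D')$.
\end{proof}

\begin{theorem}
    \label{thm:mild_is_smooth}
    Let $D$ be a nef class satisfying \ref{A2}, and let $(C_0,S_0) \in \cH_D$. If $C_0$ is a CM curve and $S_0$ is mild, then $S_0$ is smooth.
\end{theorem}
\begin{proof}
    Adding a multiple of $H$ to $D$ does not affect \ref{A2}. By Lemma~\ref{lem:twist} we may therefore assume that $(C_0,S_0)$ lies in the open subset $\cH' \subseteq \cH_D$ of those pairs $(C,S)$ for which $C$ is a CM curve, $S$ is mild, and $\dim \Hom(I_{C/S},\cO_S) \leq \chi(D)$.

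    Suppose that $S_0$ is singular. The discriminant of $S$ cuts out a closed subset of $\cH'$ which is non-empty and locally defined by one equation. By Lemma~\ref{lem:H_D} and the principal ideal theorem, its dimension is at least $17 + \chi(D)$. So it contains a complex point $(C,S)$ whose field of definition, as a point of the $\QQ$-scheme $\cF$, satisfies
    \begin{align}
        \label{eq:lower_bound}
        \operatorname{trdeg}_\QQ \QQ(C,S) \geq 17 + \chi(D).
    \end{align}

    Put $I = I_{C/S}$ and apply Proposition~\ref{prop:roots} to $(C,S)$. In view of \ref{A2}, neither of its two situations occurs. Hence $(S,I)$ satisfies the hypotheses of Proposition~\ref{prop:parameters}. It therefore has a model $(S_k,I_k)$ over a field $k$ of transcendence degree at most $17$. The ideal of $C$ is the image of a non-zero element of
    \begin{align*}
        \Hom(I_k,\cO_{S_k}) \otimes_k \CC.
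    \end{align*}
    This vector space has dimension at most $\chi(D)$. The image depends only on the ratios of the coordinates of the element with respect to a $k$-basis. So $(C,S)$ is defined over a field of transcendence degree at most $17 + \chi(D) - 1$. This contradicts \eqref{eq:lower_bound}.
\end{proof}

\section{Zeuthen's problem}
\label{sec:zeuthen}

Let $D$ be an admissible class of degree $d$ and genus $g$. We write $V_D \subseteq \Hilb_{d,g}$ for the image of $U_D$, that is, for the set of all divisors of type $D$ on smooth cubics. Since $D$ is very ample, the general member of $V_D$ is a smooth connected curve. Let $\Hilb^{\mathrm{red}}_{d,g}$ be the open subset of $\Hilb_{d,g}$ which parametrizes reduced subschemes.

Part \ref{itm:open} of the next theorem is a standard argument for curves on cubic surfaces (compare \cite{Kle}).

\begin{theorem}
    \label{thm:main}
    Let $D$ be admissible.
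    \begin{enumerate}[label=(\alph*)]
        \item \label{itm:open} The set $V_D$ is open in $\Hilb_{d,g}$ and irreducible of dimension $d + g + 18$. Its closure is the only irreducible component of $\Hilb_{d,g}$ which meets $V_D$.
        \item \label{itm:closed} Every reduced subscheme in the closure of $V_D$ belongs to $V_D$. In particular, it lies on a smooth cubic.
        \item \label{itm:component} The set $V_D \cap \Hilb^{\mathrm{red}}_{d,g}$ is a connected component of $\Hilb^{\mathrm{red}}_{d,g}$.
    \end{enumerate}
\end{theorem}
\begin{proof}
    \ref{itm:open} Let $(C,S) \in U_D$. The class $C - 3H$ is nef and big by Lemma~\ref{lem:coordinates}. So $H^i(S,\cO_S(3H - C)) = 0$ for $i = 0, 1$ by the Kawamata--Viehweg vanishing theorem. The exact sequence
    \begin{align*}
        0 \to \cO_{\PP^3} \to I_{C/\PP^3}(3) \to \cO_S(3H - C) \to 0
    \end{align*}
    shows that $S$ is the only cubic containing $C$, and that $H^1(I_{C/\PP^3}(3)) = 0$. By the first fact, $U_D \to V_D$ is bijective. Lemma~\ref{lem:H_D} then gives the irreducibility and the dimension.

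    By the second fact and the base change theorem \cite[III.12.11]{Har77}, the equation of $S$ extends to a family of cubics containing the universal curve over a neighbourhood of $C$ in $\Hilb_{d,g}$. On a smaller connected neighbourhood these cubics are smooth and the curves form a relative Cartier divisor. Their type is then constant, so this neighbourhood is contained in $V_D$. Thus $V_D$ is open, and the last assertion follows.

    \ref{itm:closed} Let $C_0$ be a reduced subscheme in the closure of $V_D$. It is a flat limit of connected curves, so it is connected. Hence it has no isolated points and is a CM curve. Since $\cH_D$ is projective, it maps onto the closure of $V_D$. So there is a cubic $S_0$ with $(C_0,S_0) \in \cH_D$. By \ref{A3} and Proposition~\ref{prop:genus}, the cubic $S_0$ is mild. By \ref{A2} and Theorem~\ref{thm:mild_is_smooth}, it is smooth. Now Lemma~\ref{lem:H_D} gives $(C_0,S_0) \in U_D$.

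    \ref{itm:component} By the first two parts, this set is non-empty, irreducible, open and closed in $\Hilb^{\mathrm{red}}_{d,g}$.
\end{proof}

\begin{corollary}
    \label{cor:zeuthen}
    Let $C$ be a smooth curve on a smooth cubic whose class is admissible. Then no irreducible component of the Hilbert scheme through $C$ contains a reduced union of lines. Moreover, $C$ cannot be joined to a reduced union of lines by any chain of flat families of reduced curves in $\PP^3$ over connected bases. Such curves exist with $(d,g) = (57,358)$ and in every degree $d \geq 59$.
\end{corollary}
\begin{proof}
    A reduced union of lines in $\Hilb_{d,g}$ consists of $d$ distinct lines, and $d \geq 57$ by Lemma~\ref{lem:coordinates}. A smooth cubic contains only $27$ lines. So the first two assertions follow from Theorem~\ref{thm:main}. The last one follows from Example~\ref{ex:57} and Bertini's theorem.
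\end{proof}

\begin{corollary}
    \label{cor:density}
    Among the nef classes of degree at most $N$ on a smooth cubic, the proportion of admissible ones is $1 - O(1/N)$. In this sense, almost no family of smooth curves on cubic surfaces has a reduced union of lines as a limit.
\end{corollary}
\begin{proof}
    The nef classes of degree at most $N$ are the lattice points in the $N$-th dilate of a seven-dimensional rational polytope. Their number has order $N^7$. A nef class violating \ref{A1} or \ref{A2} lies on one of finitely many affine hyperplanes, which contain $O(N^6)$ of these points. Finally,
    \begin{align*}
        d^2 - 3D^2 = -3 \big( D - \tfrac{d}{3} H \big)^2,
    \end{align*}
    and the intersection form is negative definite on the six-dimensional space $H^\perp$. So $O(d^3)$ classes of a given degree $d \geq 1$ violate \ref{A3}, which gives $O(N^4)$ in total.
\end{proof}

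\begin{remark}
    The corollaries give a sufficient condition only. We do not determine exactly which classes on a cubic surface have a reduced union of lines as a limit, and we do not claim that $57$ is the smallest degree of a counterexample.
\end{remark}

\appendix
\section{Curves on cones}

This appendix contains the classical genus estimate used in Proposition~\ref{prop:genus}.

\begin{lemma}
    \label{lem:cones}
    Let $T \subseteq \PP^3$ be a plane, a quadric cone, or a cone over a cuspidal plane cubic, and let $s$ be its degree. Every reduced curve $C \subseteq T$ of pure dimension one and degree $n \geq 1$ satisfies
    \begin{align*}
        g(C) \geq \frac{n^2}{2s} - \frac{3n}{2} + 1.
    \end{align*}
\end{lemma}
\begin{proof}
    The normalization of $T$ is the cone $T_s \subseteq \PP^{s+1}$ over the rational normal curve of degree $s$. The map $T_s \to T$ is bijective and is induced by a linear map. Let $\widetilde C \subseteq T_s$ be the reduced preimage of $C$. The map $\widetilde C \to C$ is finite and bijective, hence birational on every component. Therefore $\widetilde C$ has degree $n$, and $g(C) \geq g(\widetilde C)$.

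    The class group of $T_s$ is generated by a line through the vertex. So the ideal sheaf of $\widetilde C$ in $T_s$ is isomorphic to that of a union of $n$ distinct such lines, and the two curves have the same genus. This union is the cone over $n$ points of the rational normal curve, whose Hilbert function is $j \mapsto \min(n, js + 1)$. Summing over $j$ gives the Hilbert polynomial of the cone, and hence
    \begin{align*}
        g(\widetilde C) = \sum_{j \geq 1} \max(0, n - 1 - js).
    \end{align*}
    Write $n - 1 = qs + e$ with $0 \leq e < s$. The sum equals
    \[
        \frac{(n-1)(n-1-s) + e(s-e)}{2s} \geq \frac{n^2}{2s} - \frac{3n}{2} + 1 + \frac{(s-1)(2n-1)}{2s},
    \]
    and the last term is non-negative.
\end{proof}

\section*{List of notations}

\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{ll}
    $H$ & hyperplane class of a smooth cubic \\
    $d$, $g$ & degree and genus of a class $D$, see \eqref{eq:d_g} \\
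    $\chi(D)$ & Euler characteristic of $\cO_S(D)$ \\
    $I_{C/S}$ & ideal sheaf of $C$ in $S$ \\
    $\cF$ & scheme of pairs $(C,S)$ with $C$ contained in the cubic $S$ \\
    $U_D$ & pairs with $S$ smooth and $C$ a divisor of type $D$ \\
    $\cH_D$ & closure of $U_D$ in $\cF$ \\
    $V_D$ & image of $U_D$ in $\Hilb_{d,g}$ \\
    $\Hilb^{\mathrm{red}}_{d,g}$ & open set of reduced subschemes in $\Hilb_{d,g}$ \\
    $\Lambda^\circ$ & normal crossing points on a double curve $\Lambda$
\end{tabular}
\end{center}

\end{document}
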